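\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fj}{\mathfrak j}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\core}{core}
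\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\title[Core-hull duality without completeness]{Core-hull duality without completeness,\\ with applications to the core of an ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the duality of Epstein, R.G.\ and Vassilev between reductions and expansions to finitely generated modules over any Noetherian local ring, and we prove that maximal expansions exist in all Matlis dualizable modules. Over an excellent ring, the hull and the dual of the core have the same dimension. Their annihilators agree up to radical for every Nakayama closure exactly when all prime ideals stay prime in the completion. For reduced rings of dimension one, this condition is equivalent to the full core-hull duality. The full duality is false in general, even for integral closure: the core of an ideal need not commute with completion, either in a regular local ring or in an excellent Henselian ring. We also show that the core need not be a finite intersection of reductions, answering a question of Corso, Polini and Ulrich.
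\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rees and Sally \cite{RS} introduced the core of an ideal, the intersection of its reductions. Huneke and Swanson \cite{HS} computed it for integrally closed ideals in two-dimensional regular local rings, and asked how it behaves under flat extensions. Under residual hypotheses, Corso, Polini and Ulrich \cite{CPU} proved that the core commutes with flat base change and is a finite intersection of minimal reductions. Huneke and Trung \cite{HT} showed that the core need not commute with arbitrary flat local maps of Cohen-Macaulay rings. As far as we know, the case of completion and the general finiteness question have remained open.

Fouli and Vassilev \cite{FV} defined cores for the Nakayama closures of \cite{Ep}. Building on \cite{ER}, Epstein, R.G.\ and Vassilev \cite[Theorem A]{ERV1} proved that over a complete local ring, Matlis duality exchanges reductions with expansions and cores with hulls, and that maximal expansions exist in Artinian modules. They removed the assumption that the closure is residual in \cite{ERV2}; see also \cite{ERV3,PV}. These dualities concern Matlis dualizable modules, which for finitely generated modules amounts to assuming completeness. Moreover, maximal expansions are obtained there under Noetherian or Artinian hypotheses.

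In this paper we address both restrictions. For a submodule $L\subseteq M$, write $L^\perp=(M/L)^\vee\subseteq M^\vee$.

\begin{thma}[Duality Theorem]
Let $R$ be a Noetherian local ring, and let $M$ be an $R$-module that is finitely generated or Matlis dualizable. Let $\cl$ be a Nakayama closure on the submodules of $M$, and $\ii$ its dual interior (Definition~\ref{def:dual}). Let $N\subseteq M$ have $\cl$-core $\cC$, and let $A=N^\perp$ have $\ii$-hull $\cH$.
\begin{enumerate}
\item The map $L\mapsto L^\perp$ is an order-reversing injection from the $\cl$-reductions of $N$ to the $\ii$-expansions of $A$. It is bijective if $M$ is dualizable. If $M$ is finitely generated, it extends to a bijection from the formal reductions of $N$ (Definition~\ref{def:formal}).
\item Each $\ii$-expansion of $A$ lies in a maximal one.
\item We have $\cC=\cH^\perp$. If $M$ is dualizable, then also $\cH=\cC^\perp$. If $M$ is finitely generated, then $\cH=\cC^\perp$ if and only if $\cC\wh R$ is the intersection of the formal reductions.
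\end{enumerate}
\end{thma}

For dualizable modules, parts (1) and (3) are essentially contained in \cite{ERV1,ERV2}. The Nakayama hypothesis is necessary in (2); see Proposition~\ref{prop:converse}.

Over a ring that is not complete, the substantial question is how close the inclusion $\cH\subseteq\cC^\perp$ is to an equality. The annihilators of $\cC^\perp/A$ and $\cH/A$ in $\wh R$ are $\fc\wh R$ and $\fc'$, where
\[
\fc=\ann_R(N/\cC),\qquad \fc'=\ann_{\wh R}(\cH/A).
\]

\begin{thmb}[See Theorems~\ref{thm:branch} and \ref{thm:iff}]
Let $R$ be an excellent local ring, and consider finitely generated modules $N\subseteq M$.
\begin{enumerate}
\item For every Nakayama closure, $\dim\wh R/\fc'=\dim R/\fc$.
\item The equality $\sqrt{\fc'}=\sqrt{\fc}\,\wh R$ holds for all Nakayama closures and all $N\subseteq M$ if and only if $\p\wh R$ is prime for every prime $\p$ of $R$. In particular, it holds when $R$ is Henselian.
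\item If $R$ is reduced of dimension one, the condition in (2) is also equivalent to having $\cH=\cC^\perp$ for all Nakayama closures and all $N\subseteq M$.
\end{enumerate}
\end{thmb}

One would like to have $\cH=\cC^\perp$ over every excellent ring, or at least, in view of Artin approximation, over every excellent Henselian ring. For integral closure of ideals, this says that $\core(I\wh R)=\core(I)\wh R$. We disprove both statements.

\begin{thmc}[See Theorems~\ref{thm:node} and \ref{thm:hensel}]
There is an ideal $I$ with $\core(I\wh R)\ne\core(I)\wh R$ in each of the following rings $R$:
\begin{enumerate}
\item $k[x,y,z]_{(x,y,z)}$, for any infinite field $k$ of characteristic different from $2$;
\item an excellent Henselian local ring with algebraically closed residue field.
\end{enumerate}
\end{thmc}

The construction for (1) also gives negative answers to Questions (i) and (ii) of \cite{CPU}.

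\begin{thmd}[See Theorem~\ref{thm:infinite}]
For every infinite field $k$, there is an ideal $I$ of $k[[x,y,z,w]]$ whose core is not a finite intersection of reductions. The union of the sets $\operatorname{Ass}(I/J)$, over the minimal reductions $J$ of $I$, is infinite.
\end{thmd}

Section~\ref{sec:back} fixes notation and definitions. In Section~\ref{sec:dual} we construct the dual interior and prove Theorem A. In Section~\ref{sec:exc} we prove Theorem B by deforming reductions. Section~\ref{sec:reg} contains the computations in regular rings, and Section~\ref{sec:hens} contains the Henselian example.

All rings are commutative with identity.

\section{Background}\label{sec:back}

Let $(R,\m,k)$ be a Noetherian local ring, and write $M^\vee=\Hom_R(M,E_R(k))$. For submodules $L\subseteq M$ and $C\subseteq M^\vee$, let $L^\perp\subseteq M^\vee$ and $C^\perp\subseteq M$ be their annihilators under the evaluation pairing. For submodules of any module $M$ we have
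\[
L^{\perp\perp}=L,\qquad (L\cap L')^\perp=L^\perp+L'^\perp,\qquad (\m L)^\perp=(L^\perp:_{M^\vee}\m).
\]

The module $M$ is \emph{(Matlis) dualizable} if $M\to M^{\vee\vee}$ is bijective. Its submodules and quotients are then dualizable, and $\perp$ is an order-reversing bijection between the submodules of $M$ and those of $M^\vee$. Moreover, $R/\ann M$ is complete, and $M$ has a finitely generated submodule with Artinian quotient \cite{BEG}.

If $M$ is finitely generated, then $M^\vee$ is the Matlis dual of $\wh M$ over $\wh R$. Its submodules correspond to the $\wh R$-submodules of $\wh M$, with $L^\perp$ corresponding to $\wh L$.

\begin{defn}
A \emph{closure} on the submodules of $M$ is an order-preserving idempotent operation $L\mapsto L^\cl$ with $L\subseteq L^\cl$. It is \emph{Nakayama} if
\[
L\subseteq N\subseteq(L+\m N)^\cl \text{ with } N/L \text{ finitely generated}\implies N\subseteq L^\cl .
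\]
A \emph{reduction} of $N$ is a submodule $L$ with $L\subseteq N\subseteq L^\cl$. The \emph{core} of $N$ is the intersection of its reductions.

An \emph{interior} is an order-preserving idempotent operation with $\ii(C)\subseteq C$. An \emph{expansion} of $A$ is a submodule $C$ with $\ii(C)\subseteq A\subseteq C$. The \emph{hull} of $A$ is the sum of its expansions.
\end{defn}

\begin{rem}
For finitely generated $M$ this is the usual Nakayama condition. A closure that is functorial, residual and finitistic in the sense of \cite{ERV1}, and Nakayama on finitely generated modules, is Nakayama on every module. Indeed, after passing to $M/L$, a containment $N\subseteq(\m N)^\cl$ with $N$ finitely generated already holds inside a finitely generated submodule of $M$.
\end{rem}

We will need the following form of the Jacobian criterion.

\begin{lemma}\label{lem:jac}
Let $P=V[[X_1,\dots,X_n]]$, where $V$ is a field or a Cohen ring, and let $\q$ be a prime with $\q\cap V=0$. If $g_0,\dots,g_r\in\q$ are part of a regular system of parameters of $P_\q$, then $P$ has derivations $D_0,\dots,D_r$ with $\det(D_ig_j)\notin\q$.
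\end{lemma}

\begin{proof}
For a field, this is Nagata's theorem \cite[Theorem 30.10]{Mat}. Otherwise, change variables so that $P/\q$ is a finite extension of $V[[X_1,\dots,X_e]]$, where $e=n-\operatorname{ht}\q$. The minimal polynomials of $X_{e+1},\dots,X_n$ lie in $\q$ and are separable. Hence $\partial/\partial X_{e+1},\dots,\partial/\partial X_n$ induce a surjection $\q P_\q/\q^2P_\q\to\kappa(\q)^{n-e}$. It is bijective by a dimension count.
\end{proof}

\section{Reductions and expansions over an arbitrary local ring}\label{sec:dual}

In this section we prove Theorem A, and we keep its notation and hypotheses.

\begin{defn}\label{def:dual}
The \emph{dual interior} of a submodule $C\subseteq M^\vee$ is
\[
\ii(C)=\sum\{(L^\cl)^\perp : L\subseteq M,\ L^\perp\subseteq C\}.
\]
\end{defn}

\begin{lemma}\label{lem:int}
The operation $\ii$ is an interior, and $\ii(L^\perp)=(L^\cl)^\perp$. In particular, $L\subseteq N$ is a reduction of $N$ if and only if $L^\perp$ is an expansion of $A$.
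\end{lemma}

\begin{proof}
Clearly $\ii$ preserves order and $\ii(C)\subseteq C$. Each summand $(L^\cl)^\perp$ of $\ii(C)$ is also a summand of $\ii(\ii(C))$, since $\cl$ is idempotent. The formula holds because $L'^\perp\subseteq L^\perp$ if and only if $L\subseteq L'$.
\end{proof}

Thus for dualizable $M$ we recover the dual defined in \cite{ERV2}. The next result is the Nakayama property of $\ii$.

\begin{prop}\label{prop:nak}
Let $A\subseteq C\subseteq M^\vee$ with $C/A$ Artinian. Then $C$ is an expansion of $A$ if and only if $(A:_C\m)$ is.
\end{prop}

\begin{proof}
One direction follows from order preservation. Suppose that $(A:_C\m)$ is an expansion, and let $L^\perp\subseteq C$. Put $K=L\cap N$. Then $K^\perp=L^\perp+A\subseteq C$. So $(N/K)^\vee$ is Artinian, and $N/K$ is finitely generated under either hypothesis on $M$. Since $(K+\m N)^\perp\subseteq(A:_C\m)$, Lemma~\ref{lem:int} shows that $K+\m N$ is a reduction of $N$. Hence $N\subseteq K^\cl\subseteq L^\cl$, that is, $(L^\cl)^\perp\subseteq A$.
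\end{proof}

\begin{defn}\label{def:formal}
Let $M$ be finitely generated. A \emph{formal reduction} of $N$ is an $\wh R$-submodule $L\subseteq\wh N$ such that $(L+\m\wh N)\cap N$ is a reduction of $N$. We write $\cC'$ for the intersection of the formal reductions.
\end{defn}

For integral closure of ideals, being a reduction depends only on the image in the special fiber ring. So the formal reductions of $I$ are the reductions of $I\wh R$, and $\cC'=\core(I\wh R)$.

\begin{lemma}\label{lem:contract}
If $M$ is finitely generated, then $\cC'\cap N=\cC$.
\end{lemma}

\begin{proof}
The completion of a reduction is a formal reduction, so $\cC'\cap N\subseteq\cC$. Conversely, let $L$ be a formal reduction, and put $L_n=(L+\m^n\wh N)\cap N$ for $n\geq1$. Then $L_n+\m N=L_1$, so $L_n$ is a reduction. Hence $\cC\subseteq\bigcap_n(L+\m^n\wh N)=L$.
\end{proof}

The last step of the next proof is the argument of Northcott and Rees \cite{NR}, as adapted in \cite{Ep}.

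\begin{prop}\label{prop:min}
If $M$ is dualizable, then every reduction of $N$ contains a minimal one.
\end{prop}

\begin{proof}
We may assume that $R$ is complete. Choose a finitely generated $F\subseteq M$ with $M/F$ Artinian. Among the reductions contained in the given one, choose $L$ with $L+F$ minimal, and put $D=\bigcap_n\m^nL$.

If $L'\subseteq L$ is a reduction, then $L'+F=L+F$, so $L=L'+(L\cap F)$. Thus $L/L'$ is finitely generated, and $D\subseteq L'$ by the Krull intersection theorem. The vector space $L/\m L$ is dualizable, hence finite dimensional. So $L/D$ is finitely generated by \cite[Theorem 8.4]{Mat}.

Choose a reduction $L'\subseteq L$ whose image in $L/\m L$ has least dimension. Let $x_1,\dots,x_s\in L'$ map to a basis of this image, and put $K=D+\sum Rx_j$. Then $L\subseteq(K+\m L)^\cl$, so $L\subseteq K^\cl$ and $K$ is a reduction of $N$. A reduction $K'\subseteq K$ contains $D$ and has the same image in $L/\m L$ as $K$. Since $K\cap\m L=D+\m K$, we get $K=K'+\m K$. As $K/K'$ is finitely generated, $K'=K$.
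\end{proof}

\begin{proof}[Proof of Theorem A]
If $M$ is dualizable, then $\perp$ is a bijection that exchanges sums and intersections. All assertions follow from Lemma~\ref{lem:int} and Proposition~\ref{prop:min}.

Let $M$ be finitely generated. Each $C\supseteq A$ is $L^\perp$ for a unique $\wh R$-submodule $L\subseteq\wh N$, and $(A:_C\m)=((L+\m\wh N)\cap N)^\perp$. By Proposition~\ref{prop:nak} and Lemma~\ref{lem:int}, $C$ is an expansion exactly when $L$ is a formal reduction. This proves (1). It also gives $\cH=(\cC')^\perp$, so (3) follows from Lemma~\ref{lem:contract}.

Let $C$ be the union of a chain of expansions $C_j$. Since $(A:_C\m)/A$ has finite length, $(A:_C\m)$ lies in some $C_j$. So $C$ is an expansion by Proposition~\ref{prop:nak}, and Zorn's lemma gives (2).
\end{proof}

\begin{prop}\label{prop:converse}
Let $\cl$ be a functorial residual closure on the dualizable modules over a complete local ring. Then $\cl$ is Nakayama if and only if every submodule has a minimal reduction, equivalently, every submodule has a maximal expansion for the dual interior.
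\end{prop}

\begin{proof}
One direction is Proposition~\ref{prop:min}. For the other, residuality reduces us to showing that if $N$ is finitely generated and $N\subseteq(\m N)^\cl$, then $N\subseteq0^\cl$. Let $K$ be a minimal reduction of $N$. Functoriality gives $\m N\subseteq\m K^\cl\subseteq(\m K)^\cl$, so $\m K$ is also a reduction of $N$. Hence $K=\m K$, and $K=0$.
\end{proof}

\section{Core-hull duality over excellent rings}\label{sec:exc}

In this section $M$ is finitely generated, and we prove Theorem B. Since $\cH/A=(\wh N/\cC')^\vee$, we have $\fc'=(\cC':_{\wh R}\wh N)$. Lemma~\ref{lem:contract} gives $\fc'\cap R=\fc$.

\begin{lemma}\label{lem:fiber}
Let $\Gamma\neq\m\wh R$ be a minimal prime of $\fc'$. Then:
\begin{enumerate}
\item $\Gamma=\bigcap_L\ann_{\wh R}\big(\wh N/(L+\Gamma\wh N)\big)$, where $L$ runs over the formal reductions;
\item $\cC'_\Gamma\subseteq\Gamma\wh N_\Gamma$.
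\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $s\notin\Gamma$ and $c\ge1$ with $s\Gamma^c\subseteq\fc'$. If $g\wh N\subseteq L+\Gamma\wh N$ for all $L$, then $g^c\wh N\subseteq L+\Gamma^c\wh N$ for all $L$. So $sg^c\in\fc'\subseteq\Gamma$, and $g\in\Gamma$. The other inclusion is clear.

(2) Let $x\in\cC'$, let $\psi:\wh N\to\wh R/\Gamma$ be linear, and choose $\nu\in\m\wh R\setminus\Gamma$. Let $L$ be a formal reduction, let $\rho:\wh N\to Q=\wh N/(L+\Gamma\wh N)$ be the projection, and let $e\in Q$. The map $\rho'=\rho+\nu\psi(-)e$ agrees with $\rho$ modulo $\m Q$. So it is surjective, and $\ker\rho'+\m\wh N=L+\m\wh N$. Thus $\ker\rho'$ is a formal reduction, and $\rho'(x)=0=\rho(x)$. Therefore $\nu\psi(x)$ kills every such $Q$, and $\psi(x)=0$ by (1). As $\psi$ is arbitrary, $x$ is torsion in $\wh N/\Gamma\wh N$.
\end{proof}

We next construct truncated Hasse-Schmidt derivations that move a given prime. The use we make of them is in the spirit of Seidenberg's work on differential ideals \cite{Se}.

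\begin{lemma}\label{lem:deform}
Let $S$ be a complete local ring and $\Gamma$ a prime such that $S_\Gamma$ is regular and not a field. Assume that $S$ contains a field or that $S/\Gamma$ has characteristic zero. Let $U$ be a finitely generated $S$-module with $U_\Gamma$ free. Then there is $f\in\Gamma$ with the following property. For every $c\geq1$ there are a ring map and a $\sigma$-semilinear map
\[
\sigma:S\to S[T]/(T^{c+1}),\qquad \Sigma:U\to U[T]/T^{c+1}U[T],
\]
both equal to the identity modulo $T$, such that $\sigma(f)\equiv f+bT\pmod{T^2}$ for some $b\notin\Gamma$.
\end{lemma}

\begin{proof}
Write $S=P/\fa$, with $P$ and the preimage $\q$ of $\Gamma$ as in Lemma~\ref{lem:jac}, taking $V$ to be a field if $S$ contains one. Choose $h_1,\dots,h_r\in\fa$ generating $\fa P_\q$, and $f\in\q$, that together are part of a regular system of parameters of $P_\q$. Lemma~\ref{lem:jac} and Cramer's rule give the following statement.
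\begin{quote}
$(*)$ For every $P$-linear map $\omega:\fa\to S$ and every $e\in S$, there are $s\in S\setminus\Gamma$ and a derivation $D:P\to S$ with $D|_\fa=s\omega$ and $Df=se$.
\end{quote}

We construct $\sigma$ by induction on $c$. For $c=1$, apply $(*)$ with $\omega=0$ and $e=1$, and put $\sigma(a)=a+D(a)T$. Given $\sigma$ for some $c$, lift it to a ring map $\tilde\sigma:P\to S[T]/(T^{c+2})$. This is possible because the target is complete and $P$ is adically formally smooth over its prime field or over $\Z_{(p)}$ \cite[$0_{\rm IV}$, 19.3.10, 19.6.1, 19.8.2]{EGA}. On $\fa$ we have $\tilde\sigma=T^{c+1}\omega$ for a $P$-linear map $\omega:\fa\to S$. Take $s$ and $D$ as in $(*)$, replace $T$ by $sT$ in $\tilde\sigma$, and subtract $s^cT^{c+1}D$. The result is a ring map that kills $\fa$, and $b$ has been replaced by $sb$.

Let $\Theta$ be a presentation matrix of $U$. Over $S_\Gamma[T]/(T^{c+1})$, the cokernels of $\Theta$ and $\sigma(\Theta)$ are free and agree modulo $T$. So over this ring there are matrices $Y,Y'$, equal to the identity modulo $T$, with $Y\sigma(\Theta)=\Theta Y'$. After replacing $T$ by $sT$ for a suitable $s\notin\Gamma$, both matrices and this equation are defined over $S[T]/(T^{c+1})$. Then $\xi\mapsto Y\sigma(\xi)$ induces $\Sigma$.
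\end{proof}

\begin{thm}\label{thm:branch}
Let $R$ be excellent. Every minimal prime $\Gamma$ of $\fc'$ is a minimal prime of $\p\wh R$, where $\p=\Gamma\cap R$. Consequently, $\dim\wh R/\fc'=\dim R/\fc$.
\end{thm}

\begin{proof}
Suppose that $\Gamma$ is not minimal over $\p\wh R$; in particular $\Gamma\neq\m\wh R$. Put $S=\wh R/\p\wh R$ and $U=\wh N/\p\wh N$. Then $S_\Gamma$ is a local ring of a formal fiber of $R$, so it is regular, and it is not a field. The module $U_\Gamma$ is free because $N/\p N$ is generically free. The hypothesis on characteristics in Lemma~\ref{lem:deform} holds because $R/\p$ embeds in both $S$ and $\wh R/\Gamma$.

Choose $s\notin\Gamma$ and $c\geq1$ with $s\Gamma^c\subseteq\fc'$, and take $f,\sigma,\Sigma,b$ from Lemma~\ref{lem:deform}. Choose $\nu\in\m^2S\setminus\Gamma$, and put $\epsilon=\nu sb^c$. Substituting $T=\epsilon$ gives maps $\sigma_\epsilon:S\to S/\epsilon^{c+1}S$ and $\Sigma_\epsilon:U\to U/\epsilon^{c+1}U$. As $\epsilon\in\m^2S$, the map $\Sigma_\epsilon$ induces the natural surjection on $\m$-adic associated graded modules. By completeness, $\Sigma_\epsilon$ is surjective.

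Let $L$ be a formal reduction, and let $\overline L$ be its image in $U/\epsilon^{c+1}U$. Let $L'\subseteq\wh N$ be the preimage of $\Sigma_\epsilon^{-1}(\overline L)$, which is a submodule by semilinearity. Since $\Sigma_\epsilon$ is surjective and is the identity modulo $\m$, we have $L\subseteq L'+\m\wh N$. So $L'$ is a formal reduction, and $sf^c\wh N\subseteq L'$. Applying $\Sigma_\epsilon$, we find that $\sigma_\epsilon(sf^c)$ multiplies $U/\epsilon^{c+1}U$ into $\overline L$.

Now $\sigma_\epsilon(sf^c)\equiv sb^c\epsilon^c$ modulo $\Gamma+(\epsilon^{c+1})$. So for $Q=\wh N/(L+\Gamma\wh N)$ we obtain
\[
sb^c\epsilon^cQ\subseteq\epsilon^{c+1}Q=\nu\cdot sb^c\epsilon^cQ .
\]
By Nakayama's lemma, $sb^c\epsilon^cQ=0$. This holds for every $L$, while $sb^c\epsilon^c\notin\Gamma$, contradicting Lemma~\ref{lem:fiber}(1).

Finally, $\sqrt\fc$ is the intersection of the primes $\Gamma\cap R$. Since excellent local domains are formally equidimensional, $\dim\wh R/\Gamma=\dim R/(\Gamma\cap R)$ for each $\Gamma$.
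\end{proof}

\begin{thm}\label{thm:iff}
For an excellent local ring $R$, the following are equivalent.
\begin{enumerate}
\item For every prime $\p$ of $R$, the ideal $\p\wh R$ is prime.
\item For every Nakayama closure and all finitely generated $N\subseteq M$, we have $\sqrt{\fc'}=\sqrt\fc\,\wh R$.
\end{enumerate}
They hold if $R$ is Henselian. If $R$ is reduced of dimension one, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{2}
\item For every Nakayama closure and all finitely generated $N\subseteq M$, we have $\cH=\cC^\perp$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2): By Theorem~\ref{thm:branch}, all minimal primes of $\fc'$ are extended from $R$. Now use $\fc'\cap R=\fc$.

(2)$\Rightarrow$(1): Let $D=R/\p$, and let $\overline D$ be its normalization, with maximal ideals $\n_1,\dots,\n_r$. By excellence, $\overline D$ is finite over $D$, and $\overline D\otimes\wh R=\prod S_j$ is a product of complete local domains. The primes $\Gamma_j=\ann_{\wh R}S_j$ are the distinct minimal primes of the radical ideal $\p\wh R$ \cite[IV, 7.8.3]{EGA}. If $R$ is Henselian, then $r=1$, so (1) holds.

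Suppose that $r\ge2$. Choose $0\ne\delta\in D$ with $\delta\overline D\subseteq D$, and put $M=D$ and $N=\delta\overline D$. The closure $L^\cl=L\overline D_{\n_2}\cap D$ is Nakayama, by Nakayama's lemma over $\overline D_{\n_2}$. Identify $N$ with $\overline D$. The formal reductions are the submodules of $\prod S_j$ that contain an element whose component in $S_2$ is a unit.

Let $e$ be the idempotent of $S_2$. The formal reduction $\wh Re$ shows that $\fc'\subseteq\Gamma_1$. On the other hand, $\delta S_2\subseteq\wh D$, so every formal reduction contains $\delta S_2$. Hence a lift of $\delta e\in\wh D$ lies in $\fc'\setminus\Gamma_2$. An extended ideal contained in $\Gamma_1$ lies in $\p\wh R\subseteq\Gamma_2$, so (2) fails.

Now let $R$ be reduced of dimension one. Theorem A(3) gives (3)$\Rightarrow$(2). Assume (2), and let $\Gamma$ be a minimal prime of the reduced ring $\wh R$. If $\fc'\subseteq\Gamma$, then $\cC'_\Gamma=0$ by Lemma~\ref{lem:fiber}(2). Otherwise $\fc\not\subseteq\Gamma$, so $(\cC\wh R)_\Gamma=\wh N_\Gamma$. Thus $\cC'/\cC\wh R$ has finite length. It therefore lies in $H^0_\m(\wh N/\cC\wh R)=H^0_\m(N/\cC)$, and it vanishes by Lemma~\ref{lem:contract}. This gives (3).
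\end{proof}

\section{Computations of cores in regular local rings}\label{sec:reg}

In this section the closure is integral closure of ideals. Both examples come from one construction.

Let $(R,\m)$ be a regular local ring with infinite residue field. Let $x,z,h\in R$ have orders $1,1,2$ and algebraically independent initial forms, and assume that $h,z$ is a regular sequence. For $\gamma,\gamma'\in\m$, put
\[
f_0=\gamma'xhz,\qquad f_1=hz^2+\gamma xhz,\qquad f_2=h^2,\qquad f_3=x^2z^2 .
\]
Let $I=(f_0,f_1,f_2,f_3)$. For $\lambda\in R^3$, let $J_\lambda=(f_j+\lambda_jf_0: j=1,2,3)$.

\begin{lemma}\label{lem:template}
\begin{enumerate}
\item The minimal reductions of $I$ are the ideals $J_\lambda$. Hence $(\core(I):I)=\bigcap_\lambda(J_\lambda:f_0)$.
\item We have $(h,\ xz,\ x^2(\gamma+\lambda_1\gamma'))\subseteq(J_\lambda:f_0)$.
\item If a prime $\q$ contains $h$, $z$ and $\gamma+\lambda_1\gamma'$, but not $x\gamma'$, then $(J_\lambda:f_0)\subseteq\q$.
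\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $f_0^2=\gamma'^2f_2f_3$, the element $f_0$ is integral over $\m I$. So each $J_\lambda$ is a reduction. The elements $f_1,f_2,f_3$ have order $4$ and algebraically independent initial forms, while $f_0\in\m^5$. Thus the special fiber ring of $I$ maps onto a polynomial ring in three variables, with $f_0\mapsto0$. Any reduction $J$ must span the linear forms of this ring. Hence $J+(f_0)=I$, and $J$ contains some $J_\lambda$. The same argument shows that three-generated reductions are minimal.

(2) Put $\zeta=xz$, so that $f_0=\gamma'h\zeta$. The ideal $J_\lambda$ contains
\[
q_2=h^2+\lambda_2\gamma'h\zeta\qquad\text{and}\qquad q_3=\zeta^2+\lambda_3\gamma'h\zeta .
\]
Since $1-\lambda_2\lambda_3\gamma'^2$ is a unit, $(h,\zeta)^3\subseteq(q_2,q_3)$. Moreover,
\[
x^2(f_1+\lambda_1f_0)=h\zeta^2+x^2(\gamma+\lambda_1\gamma')h\zeta .
\]
These two facts give the inclusion.

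(3) Localize at $\q$, and put $\fa=(h,\zeta)$. The elements $q_2,q_3,h\zeta$ form a basis of $\fa^2/\q\fa^2$. The remaining generator of $J_\lambda$ is $(z/x+\gamma+\lambda_1\gamma')h\zeta\in\q\fa^2$. Since $f_0$ is a unit multiple of $h\zeta$, it does not lie in $(J_\lambda)_\q$.
\end{proof}

\begin{thm}\label{thm:node}
Let $R=k[x,y,z]_{(x,y,z)}$, with $k$ infinite and $\operatorname{char}k\ne2$. Take $h=y^2-x^2-x^3$, $\gamma=y-x$ and $\gamma'=y+x$. Then $\core(I\wh R)$ is not extended from $R$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:template} in $\wh R$. Let $\theta=\sqrt{1+x}\in1+xk[[x]]$, and put $h_\pm=y\mp x\theta$ and $\Gamma_\pm=(h_\pm,z)$. Then $h=h_+h_-$.

Modulo $h_+$, we have $\gamma+\lambda_1\gamma'\equiv x(\theta-1+\lambda_1(\theta+1))$. This vanishes for $\lambda_1=(1-\theta)/(1+\theta)$, so $\fc'\subseteq\Gamma_+$ by part (3) of the lemma.

Modulo $h_-$, we have $\gamma+\lambda_1\gamma'\equiv x(-\theta-1+\lambda_1(1-\theta))$. This is a unit times $x$ for every $\lambda_1$. Part (2) gives $x^3h_+\in\fc'$, so $\fc'\not\subseteq\Gamma_-$.

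Both $\Gamma_+$ and $\Gamma_-$ contract to the prime $(h,z)$ of $R$. Hence $\fc'=(\core(I\wh R):I\wh R)$ is not extended, and neither is $\core(I\wh R)$.
\end{proof}

\begin{thm}\label{thm:infinite}
Let $R=k[[x,y,z,w]]$ with $k$ infinite. Take $h=y^2-xw$, $\gamma=x$ and $\gamma'=w$. Then $\core(I)$ is not a finite intersection of reductions, and $\bigcup_\lambda\operatorname{Ass}(I/J_\lambda)$ is infinite. Consequently, the integral hull of $I^\perp$ is not a finite sum of expansions.
\end{thm}

\begin{proof}
Let $\p=(h,z)$, a prime. For every $\lambda$ we have $x^2(x+\lambda_1w)\notin\p$, since $x\notin\p+(w)$. By Lemma~\ref{lem:template}(2), any finite intersection $K$ of reductions satisfies $(K:I)\not\subseteq\p$.

For $c\in k^\times$, let $\q_c$ be a minimal prime of $\p+(x+cw)$. It contains neither $x$ nor $w$, and the $\q_c$ are distinct. By parts (2) and (3) of the lemma, $\q_c$ is a minimal prime of $\ann(I/J_\lambda)$ for $\lambda=(c,0,0)$. The $\q_c$ give infinitely many height one primes of $R/\p$, so $(\core(I):I)\subseteq\bigcap_c\q_c=\p$. The last assertion follows from Theorem A.
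\end{proof}

\section{A Henselian ring where the duality fails}\label{sec:hens}

In this section we prove Theorem C(2). We first build a polynomial family of ideals whose intersection cuts out a transcendental curve, and then realize this family inside a core. The family comes from the endomorphisms of the Fermat cubic. Encoding endomorphisms of an elliptic curve as points on a twist goes back to Denef \cite{De}, and the Wronskian estimate in Lemma~\ref{lem:key} is modeled on the proof of the Mason-Stothers theorem \cite{Ma}.

Let $p=5$, let $k$ be an algebraic closure of $\mathbb F_p$, and let $\cO$ be the ring of Witt vectors of $k$, with valuation $\ord$ and absolute value $|\cdot|$. Write $\cO\langle s\rangle$ for the ring of power series whose coefficients tend to zero. Put
\[
\Lambda(s)=\int_0^s(1+p^3x^3)^{-2/3}\,dx\ \in\ s+p\,\Z_p\langle s\rangle .
\]
Then $\Lambda$ has a compositional inverse in $\Z_p\langle s\rangle$, and it acts on $\cO$ as an isometry.

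\begin{lemma}\label{lem:trans}
There is $q\in1+p\Z_p$ such that $\mu=\Lambda(q)/\Lambda(1)\in1+p\Z_p$ is transcendental over $\Q(q)$.
\end{lemma}

\begin{proof}
The form $d\Lambda=ds/r^2$ is a nonzero regular differential on the smooth projective cubic $r^3=1+p^3s^3$. If $\Lambda$ were algebraic over $\Q_p(s)$, taking a trace would show that this form is the differential of a rational function on the cubic. That function would have no poles, which is absurd. So for each nonzero $\Psi\in\Z[Y_1,Y_2]$, the series $\Psi(s,\Lambda(s)/\Lambda(1))$ is nonzero. It has finitely many zeros in $\Z_p$ by Strassmann's theorem. Choose $q$ outside this countable set of zeros.
\end{proof}

\begin{lemma}\label{lem:key}
Let $0\ne\pi\in p\cO$, and let $\alpha,\beta,\gamma\in\cO[[w]]$ satisfy
\[
w\alpha^3+\pi\beta^3=(w+\pi)\gamma^3 .
\]
Assume that $(w\alpha,\beta)$ contains a power of $p$. Then $\beta$ does not vanish at $w=0$ or at $w=p^3\pi$. The values $c_0$ and $c_1$ of $\alpha/\beta$ at these two points lie in $\cO$, and
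\[
|\Lambda(c_1)-c_0\Lambda(1)|\le|\pi|^{2/3}.
\]
\end{lemma}

\begin{proof}
Put $A=w\alpha^3$, $B=\pi\beta^3$ and $C=A+B$. These are pairwise comaximal in $\cO[[w]][1/p]$. They are nonzero, since $A$ and $C$ are not units there. The Wronskian
\[
W=A'B-AB'=A'C-AC'=C'B-CB'
\]
is divisible by $\alpha^2$, $\beta^2$ and $\gamma^2$. So $W=(\alpha\beta\gamma)^2H$ for some $H=\sum H_jw^j\in\cO[[w]][1/p]$.

For $0<r\le1$, the Gauss norm $|\sum g_jw^j|_r=\max|g_j|r^j$ is multiplicative, and $|g'|_r\le|g|_r/r$. Multiplying the bounds given by the three expressions for $W$, we get $|W|_r^3\le|ABC|_r^2/r^3$. That is,
\[
|H|_r^3\le|w\pi(w+\pi)|_r^2/r^3 .
\]
Taking $r=|\pi|$ gives $|H_0|\le|\pi|$. Taking $r=1$ gives $|H_j|\le|\pi|^{2/3}$ for all $j$.

Comaximality gives $\beta(0)\ne0$. Substitute $w=\pi p^3s^3$, and consider the formal power series $\sigma(s)=s\alpha/\beta$. Then $A/B=p^3\sigma^3$, and
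\[
\gamma/\beta=\zeta\left(\frac{1+p^3\sigma^3}{1+p^3s^3}\right)^{1/3}\qquad\text{with }\zeta^3=1 .
\]
Differentiating $A/B=p^3\sigma^3$ with respect to $s$ gives $\sigma'=(H/\pi)(\gamma/\beta)^2$. Equivalently,
\[
\Lambda'(\sigma)\,\sigma'=\zeta^2\,\frac{H(\pi p^3s^3)}{\pi}\,\Lambda'(s).
\]
At $s=0$ this gives $c_0=\zeta^2H_0/\pi\in\cO$.

Integrating, we get $\Lambda(\sigma)=c_0\Lambda(s)+\Delta(s)$, where $\Delta(0)=0$ and the coefficient of $s^{3j}$ in $\Delta'$ has absolute value at most $|\pi|^{2/3}|p|^{3j}$. Since $\ord(3j+1)\le j$, we have $\Delta\in\cO\langle s\rangle$, with all coefficients bounded by $|\pi|^{2/3}$. Hence $\sigma=\Lambda^{-1}(c_0\Lambda+\Delta)\in\cO\langle s\rangle$.

Setting $s=1$ in $s\alpha=\sigma\beta$ gives $\alpha(p^3\pi)=\sigma(1)\beta(p^3\pi)$. By comaximality, $\beta(p^3\pi)\ne0$. So $c_1=\sigma(1)\in\cO$ and $\Lambda(c_1)-c_0\Lambda(1)=\Delta(1)$.
\end{proof}

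Fix $q$ and $\mu$ as in Lemma~\ref{lem:trans}. The elements of $\cO$ that are algebraic over $\Q(q)$ form a discrete valuation ring $\cO_0$ with completion $\cO$. It is excellent because it has characteristic zero. Let $R_0$ be the Henselization of $\cO_0[y]_{(p,y)}$. It is excellent \cite[IV, 18.7.6]{EGA}, with completion $S=\cO[[y]]$. Put
\[
f=1+y-\mu\in S .
\]
Since $\mu$ is transcendental over $\cO_0$ and the domain $R_0$ is algebraic over $\cO_0[y]$, we have $fS\cap R_0=0$.

Take eight variables $X=(X_1,X_2,\alpha,\beta,\gamma,Z_0,Z_1,Z_2)$, and define the following elements of $R_0[X]$:
\begin{gather*}
u=y-pX_1,\qquad v=(pX_2)^2,\qquad a=u\alpha^3,\qquad b=v\beta^3,\qquad t=ab\,\alpha^3\beta^3,\\
F_1=a+b-(u+v)\gamma^3,\qquad F_2=\alpha-(1+y)\beta-uZ_0,\\
F_3=\alpha-q\beta-(u-p^3v)Z_1-v\beta Z_2,\qquad F_4=a^2,\qquad F_5=b^2 .
\end{gather*}
For $\lambda\in S^8$, let $\fj_\lambda=\big((F_1(\lambda),\dots,F_5(\lambda)):_St(\lambda)\big)$, and put $\fj=\bigcap_\lambda\fj_\lambda$. Once $\lambda$ is fixed, we use the same letters for polynomials and their values. Whenever $a,b$ is a system of parameters of $S$, the identity $t=(a^2/u)(b^2/v)$ gives
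\begin{equation}\label{eq:link}
(a^2,b^2):t=(u,v).
\end{equation}

\begin{prop}\label{prop:upper}
We have $f^3\in\fj$.
\end{prop}

\begin{proof}
By the Krull intersection theorem, the set of $\lambda$ with $f^3\in\fj_\lambda$ is closed in the adic topology. The set of $\lambda$ for which $a,b$ is a system of parameters is dense. Indeed, by prime avoidance we can perturb $X_2$ and $\beta$ to lie outside $(u)$, and then perturb $\alpha$ to be coprime to $b$. So assume that $a,b$ is a system of parameters.

In the Artinian Gorenstein ring $S/(a^2,b^2)$, each ideal equals its double annihilator. By \eqref{eq:link}, it therefore suffices to show that
\[
gF_1,\ gF_2,\ gF_3\in(a^2,b^2)\implies f^3g\in(u,v).
\]
We have $S=\cO[[u]]$. Let a subscript $0$ denote the constant term with respect to $u$. Then $S/(u,v)=\cO/(v_0)$, and $\ord v_0=2n$, where $n=\ord(pX_2)_0\geq1$. We may assume that $\ord g_0<2n$. Put $\ell=\max(n,\ord g_0)<2n$.

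Embed $S$ in $S'=\cO[[w']]$ by $u\mapsto p^\ell w'$. In $S'$, the element $g$ is a unit times $g_0$, and $v=\eta v_0$ for some $\eta\in1+w'S'$. Put $w=w'/\eta$, $\kappa=p^\ell\eta$ and $\pi=v_0/p^\ell$. Then $S'=\cO[[w]]$, and
\[
u=\kappa w,\qquad v=\kappa\pi,\qquad g\mid\kappa,\qquad \ord\pi\ge(2n-\ord g_0)/2 .
\]
Dividing the relation $gF_1\in(a^2,b^2)$ by $g\kappa$, we find $e_1,e_2\in S'$ with
\[
(w+\pi)\gamma^3=w\alpha^3(1+e_1w\alpha^3)+\pi\beta^3(1+e_2\pi\beta^3).
\]
The two factors in parentheses on the right have cube roots $\eta_1,\eta_2\in1+(w,\pi)S'$. A power of $p$ lies in $(a,b)\subseteq(w\alpha,\beta)S'$. So Lemma~\ref{lem:key} applies to $\eta_1\alpha$, $\eta_2\beta$ and $\gamma$.

At $w=0$ and at $w=p^3\pi$, both $\eta_j$ take values in $1+\pi\cO$. Hence the values $r_0$ and $r_1$ of $\alpha/\beta$ at these points lie in $\cO$, and
\[
|\Lambda(r_1)-r_0\Lambda(1)|\le|\pi|^{2/3}.
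\]
At either point, $a$ and $b$ take values in $v\beta\cO$, and $g$ divides $v$. So $F_2$ and $F_3$ take values in $v\beta\cO\subseteq\pi\beta\cO$. At the first point $u=0$, and $F_2$ gives $r_0\equiv1+y_0\pmod\pi$. At the second point $u=p^3v$, and $F_3$ gives $r_1\equiv q\pmod\pi$. Therefore
\[
|f_0|=|(1+y_0)\Lambda(1)-\Lambda(q)|\le|\pi|^{2/3}.
\]
Thus $3\ord f_0\ge2\ord\pi\ge2n-\ord g_0$, which says that $f^3g\in(u,v)$.
\end{proof}

\begin{prop}\label{prop:lower}
We have $\fj\subseteq fS$.
\end{prop}

\begin{proof}
The classical duplication formula on the Fermat cubic is
\[
U(U+2V)^3+V(-2U-V)^3=(U+V)(U-V)^3 .
\]
Let $\Phi(U,V)$ be the pair of summands on the left. They have no common zero in $\mathbb P^1_k$. By induction, the $e$-th iterate of $\Phi$ has the form $(U\alpha_e^3,V\beta_e^3)$, where $\alpha_e,\beta_e,\gamma_e\in\Z[U,V]$ are forms of the same degree with
\[
U\alpha_e^3+V\beta_e^3=(U+V)\gamma_e^3,\qquad \alpha_e(0,1)=(-2)^e\beta_e(0,1).
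\]
The forms $U\alpha_e^3$ and $V\beta_e^3$ again have no common zero in $\mathbb P^1_k$.

Put $q_e=\alpha_e(p^3,1)/\beta_e(p^3,1)$. Apply Lemma~\ref{lem:key} to these forms evaluated at $(w,\pi)$, and let $\pi$ tend to $0$. We get $\Lambda(q_e)=(-2)^e\Lambda(1)$.

Fix $n\ge1$. The powers of $(-2)^4=16$ are dense in $1+5\Z_5$, so there is $e$ with $m:=(-2)^e\equiv\mu\pmod{p^{2n}}$. Since $\Lambda$ is an isometry, $q_e\equiv q\pmod{p^{2n}}$.

Choose $X_1=(m-1)/p$ and $X_2=p^{n-1}$, so that $u=1+y-m$ and $v=p^{2n}$. Let $\alpha,\beta,\gamma$ be the values of $\alpha_e,\beta_e,\gamma_e$ at $(u,v)$. Then $F_1=0$, and $a,b$ is a system of parameters. We have $\alpha-m\beta\in(u)$, $\alpha-q_e\beta\in(u-p^3v)$ and $q_e-q\in(v)$. So we can choose $Z_0,Z_1,Z_2$ to make $F_2=F_3=0$. By \eqref{eq:link}, $\fj_\lambda=(u,v)=(f,p^{2n})$. Now intersect over $n$.
\end{proof}

Thus $\fj\ne0$ and $\fj\cap R_0=0$, so $\fj$ is not extended from $R_0$.

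\begin{thm}\label{thm:hensel}
There are an excellent Henselian local ring $R$ with residue field $k$ and an ideal $I\subseteq R$ such that $\core(I\wh R)$ is not extended from $R$.
\end{thm}

\begin{proof}
Rename the eight variables $X_1,\dots,X_8$. Let $d$ bound the degrees of $t$ and the $F_j$. Let $G$ be the free $R_0$-module of polynomials of degree at most $d$, and write $[g]$ for its element given by $g$. Put $T=R_0\ltimes G$. Let $N$ be the $T$-module with generators $e_0,\dots,e_8$ and relations
\[
[X_jg]e_0+[g]e_j=0,\qquad [F_l]e_0=0,
\]
for $1\le j\le8$, $1\le l\le5$, and all monomials $g$ of degree less than $d$.

For $\lambda\in\wh T^8$, let $L_\lambda=\sum_{j\ge1}\wh T(e_j+\lambda_je_0)$, and let $\bar\lambda\in S^8$ be the image of $\lambda$. Then $\wh N/L_\lambda$ is the quotient of $\wh T$ by the elements $[X_jg]-\bar\lambda_j[g]$ and $[F_l]$. The former span the kernel of evaluation at $\bar\lambda$ on $\wh G$. So for $r\in S$,
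\begin{equation}\label{eq:encode}
r[t]e_0\in L_\lambda\iff r\in\fj_{\bar\lambda}.
\end{equation}

Let $B=T\ltimes N$, with maximal ideal $\n$. Let $R$ be the Henselization of $B[w_1,\dots,w_8]/\n(w)$ at the maximal ideal $\n+(w)$. It is excellent and Henselian, and $\wh R=\wh B\oplus(w)k[[w]]$. Put
\[
f_0=e_0,\qquad f_j=e_j+w_j\ \ (1\le j\le 8),\qquad I=(f_0,\dots,f_8),\qquad \xi=[t]e_0 .
\]
For $\lambda\in\wh T^8$, let $J_\lambda=(f_j+\lambda_jf_0:j\ge1)\wh R$. Each $J_\lambda$ is a reduction of $I\wh R$, since $f_0^2=0$. Conversely, any reduction $J$ maps onto the ideal $(w)$ of $\wh R/\n\wh R=k[[w]]$, because $(w)$ has no proper reductions. Hence $J+(f_0)=I\wh R$. Since $\wh R$ acts on $f_0$ through $\wh T$, the ideal $J$ contains some $J_\lambda$.

The ring $\wh R$ acts on $\xi$ through its quotient $S$. We claim that for $r\in S$, we have $r\xi\in J_\lambda$ if and only if $r\xi\in L_\lambda$. One direction follows by reducing modulo $(w)$. For the other, suppose that $r\xi=\sum a_j(e_j+\lambda_je_0)$ with $a_j\in\wh T$. All relations of $N$ have nonunit coefficients, so the $a_j$ are nonunits. Then $a_jw_j=0$, and $r\xi=\sum a_j(f_j+\lambda_jf_0)$.

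By \eqref{eq:encode}, the ideal $(\core(I\wh R):\xi)$ is the preimage of $\fj$ under $\wh R\to S$. If $\core(I\wh R)$ were extended from $R$, this colon would be extended as well, by flatness. Then $\fj$ would be extended from $R_0$, a contradiction.
\end{proof}

\begin{rem}
The ring in Theorem~\ref{thm:hensel} is nonreduced and of mixed characteristic. We do not know whether $\cH=\cC^\perp$ always holds over excellent Henselian rings that contain a field, or over nonreduced excellent Henselian rings of dimension one.
\end{rem}

\end{document}
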